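# Which Microscopic Entropies Obey the Second Law? Exact Results for Random Matrix Heat Exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

Strasberg and Schindler compared eleven microscopic entropies numerically, for two systems that exchange energy through a banded random matrix. We treat their model analytically, in the limit of large dimension and for arbitrary densities of states. For weak coupling and a Haar random initial state in a macrostate we determine which of the eleven obey the second law.

We prove: (1) Coarse-grained observational entropy increases strictly at all times, for every density of states and every window size. (2) Each of the other ten entropies decreases for some pair of *normal* systems. (3) Exactly three of the eleven can never fall below their initial value. (4) Local observational entropy and diagonal entropy overshoot, for fine windows, whenever the averaged Boltzmann entropy grows. In addition: (5) For a complex interaction of any strength, the wave function is close in norm to the damped initial state plus a Gaussian vector. This gives entanglement and diagonal entropy to leading order for all three types of initial states.

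## 1 Motivation

When two finite bodies exchange heat, the competing microscopic definitions of entropy give different answers. Strasberg and Schindler [1] put eleven of them to a common test by integrating the Schrödinger equation for three pairs of densities of states (DOS). For two normal systems all eleven tended to increase. Violations of the second law appeared only with negative temperatures or heat capacities, and only for the four plain surface and volume entropies. Examples cannot show which of these successes are laws. This is the question we answer.

Several parts of the picture are known. Observational and diagonal entropy cannot fall below their initial value for suitable initial states [2–4]. Equilibration theorems control entropies at most late times [5, 6]. Observational entropy is monotone once a Markovian master equation has been derived with the usual approximations [7].

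On the dynamical side, exponential relaxation under weak random perturbations was obtained at a physical level of rigour in Refs. [8, 9]. It was proved in Ref. [10] for expectation values and Wigner perturbations without a band, taking the dimension to infinity first. References [11, 12] study macrostate weights and Boltzmann entropy for Wigner and block-band Hamiltonians that have no unperturbed part. A shifted Gaussian description of the evolved state was used for GUE Hamiltonians in Ref. [13].

Our main result is the classification in Theorem 1. It starts from the Schrödinger equation and assumes no master equation. Section 2 fixes the model, Sec. 3 contains the results and the proofs about entropies, and Sec. 4 summarizes. The statements about the dynamics are proved in the Appendix.

## 2 Framework

### Setup

The energy range $[0,L]$ of each system $X\in\{A,B\}$ is divided into $M\ge2$ windows $I_\alpha$ of width $\delta=L/M$ and centre $E_\alpha$. Window $\alpha$ contains $W^X_\alpha=\lceil Dw^X_\alpha\rceil$ evenly spaced levels. The weights $w_\alpha^X>0$ are arbitrary, and $D$ is the large parameter. The rescaled DOS is $\mu_X=w^X_\alpha/\delta$ on $I_\alpha$.

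A system is *normal* if $\ln w_\alpha$ is concave and non-decreasing. As in Ref. [1], class A consists of two normal systems. In class B one system has concave but non-monotone $\ln w_\alpha$, and in class C one has convex $\ln w_\alpha$.

The levels of $A$ and $B$ are $a_j$ and $b_m$. The product eigenstate $x=(j,m)$ of $H_0=H_A+H_B$ has energy $E_x=a_j+b_m$. A macrostate, or *cell*, $c=(\alpha,\beta)$ has weight $v_c=w^A_\alpha w^B_\beta$ and central energy $s_c=E_\alpha+E_\beta$. Cells with equal $s_c$ form a *diagonal*. The total DOS is the Lipschitz function

$$\rho(E)=(\mu_A*\mu_B)(E)=\sum_c v_c\,T(E-s_c),\qquad T(u)=\delta^{-1}(1-|u|/\delta)_+ .$$

For every interval $J$,

$$\#\{j:a_j\in J\}=D\!\int_J\mu_A+O(1),\qquad \#\{x:E_x\in J\}=D^2\!\int_J\rho+O(D).\tag{1}$$

The Hamiltonian is $H=H_0+V$. The Hermitian matrix $V$ has independent centred Gaussian entries above the diagonal, either real or circular complex. Their variance is $\lambda^2/D^2$ if $x\ne y$ and $|E_x-E_y|\le\delta_V$, and all other entries vanish. Our $\lambda$ is $D$ times that of Ref. [1]. Constants $C$ may depend on the weights, $\delta$ and $\delta_V$.

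Weak coupling means the *kinetic limit*

$$D\to\infty,\qquad\lambda\to0,\qquad\lambda^2D\to\infty,\qquad t=\tau/\lambda^2\ \text{ with }\tau\text{ fixed}.$$

The third condition says that the golden rule width exceeds the level spacing of either system. We write $\Gamma(E)=2\pi\rho(E)$.

### Initial states

The initial state $\psi_0$ is independent of $V$. It lies in a cell $c_0$ with weight $v_0$ and central energy $s_0$, and we set $T_0(E)=T(E-s_0)$. The three types of Ref. [1] are:

- IC1: a product eigenstate.
- IC2: a product of Haar random states in the two windows.
- IC3: a Haar random state in the cell.

### Entropy definitions

Let $p_c$, $p_\alpha$, $p_\beta$, $p^A_j$, $p^B_m$ be the probabilities of cells, windows and levels. The Shannon and von Neumann entropies are $H_{\rm Sh}$ and $H_{\rm vN}$.

| entropy | definition |
|---|---|
| $S_B(\langle E\rangle)$ | $\ln W^A_\alpha W^B_\beta$ in the cell containing the mean local energies |
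| $\langle S_B\rangle$ | $\sum_cp_c\ln W^A_\alpha W^B_\beta$ |
| $S_{\rm cgo}$ (coarse-grained observational) | $H_{\rm Sh}[p_c]+\langle S_B\rangle$ |
| $S^\otimes_{\rm cgo}$ | $H_{\rm Sh}[p_\alpha]+H_{\rm Sh}[p_\beta]+\langle S_B\rangle$ |
| $S_G(\langle E\rangle),\langle S_G\rangle,S_{G,\rm cgo},S^\otimes_{G,\rm cgo}$ | the four above with $W_\alpha$ replaced by $\Omega_\alpha=\sum_{\alpha'\le\alpha}W_{\alpha'}$ |
| $S_{\rm can}$ | sum of the entropies of the local Gibbs states with the same mean coarse energies |
| $S_{\rm ent}$ | $2H_{\rm vN}[\rho_A]$ |
| $S_{\rm diag}$ | $H_{\rm Sh}[p^A_j]+H_{\rm Sh}[p_m^B]$ |

An entropy *decreases* if there are $\tau_1<\tau_2$ and $\gamma>0$ such that $S(\tau_2)\le S(\tau_1)-\gamma$ with probability tending to one in the kinetic limit. It *falls below its initial value* if this happens with $\tau_1=0$. Positive statements refer to the limit in probability of $S(\tau)-S(0)$.

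## 3 Analytical results

**Theorem 1 (classification).** *For IC3 in the kinetic limit the following table holds. "Never" means for no DOS, no window size and no initial cell. A class indicates where a counterexample exists.*

| entropy | decreases | falls below initial value |
|---|---|---|
| $S_{\rm cgo}$ | never | never |
| $S^\otimes_{\rm cgo}$, $S_{\rm diag}$ | class A | never |
| $S_{G,\rm cgo}$, $S^\otimes_{G,\rm cgo}$ | class A | class C |
| $S_B(\langle E\rangle)$, $\langle S_B\rangle$, $S_G(\langle E\rangle)$, $\langle S_G\rangle$, $S_{\rm can}$, $S_{\rm ent}$ | class A | class A |

We first describe the dynamics. The positive entries are then proved in Sec. 3.2 and the counterexamples in Secs. 3.3–3.5.

### 3.1 The dynamics

Divide the total energy axis into *bins* $[kh,(k+1)h)$, where $D^{-1}\le h\le1$.

**Theorem 2 (any coupling).** *Let $V$ be complex. For all $\lambda$, $t$ and unit vectors $\psi_0$ there are functions $g$ and $f$ of $x$, constant on bins, and a standard complex Gaussian vector $\xi$ coupled to $V$, such that*

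$$\mathbb E\,\big\|\psi(t)-g\psi_0-\sqrt f\,\xi\big\|^2\le Ct^2(h^2+\lambda^2h).\tag{2}$$

*Here $g$ does not depend on $\psi_0$, $|g|\le1$, and $0\le f\le C\lambda^2t^2/D^2$.*

**Corollary 3.** *Let $V$ be complex, fix $\lambda$ and $t$, and put $r=\|\mathbb E_V\psi(t)\|^2$. As $D\to\infty$, up to errors $o(\ln D)$ in probability:*

| | IC1 | IC2 | IC3 |
|---|---|---|---|
| $S_{\rm ent}$ | $2(1-r)\ln D$ | $2(1-r)\ln D$ | $2\ln D$ |
| $S_{\rm diag}$ | $2(1-r)\ln D$ | $2\ln D$ | $2\ln D$ |

The microstate dependence seen in Ref. [1] therefore grows without bound with the dimension. In contrast, IC2 and IC3 give the same $p_c(t)$ up to $o(1)$ at every coupling (Appendix A.1), an instance of dynamical typicality [14].

At weak coupling we use the following relaxation law. Its form is that of Refs. [8–10]. We need it for banded $V$, and at the resolution of single local levels.

**Proposition 4.** *In the kinetic limit, in probability and uniformly in $\psi_0$,*

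$$p_c=\sum_x|\psi_0(x)|^2\Big[e^{-\Gamma(E_x)\tau}\,1_{x\in c}+\big(1-e^{-\Gamma(E_x)\tau}\big)\frac{v_cT(E_x-s_c)}{\rho(E_x)}\Big]+o(1).\tag{3}$$

*For IC2 and IC3 the $p_c$ converge to the cell masses of the density*

$$P_\tau(a,b)=\mu_A(a)\mu_B(b)\Big[\frac{1_{c_0}(a,b)}{v_0}e^{-\Gamma(E)\tau}+\frac{T_0(E)}{\rho(E)}\big(1-e^{-\Gamma(E)\tau}\big)\Big],\quad E=a+b.\tag{4}$$

*For IC3, with $P^X_\tau$ the marginals of $P_\tau$,*

$$S_{\rm diag}=2\ln D+\sum_X\int P^X_\tau\ln\frac{\mu_X}{P^X_\tau}+o(1).\tag{5}$$

### 3.2 All classes: the second law for observational entropy

A cell contains states with different decay rates, so Eq. (3) is in general not a Markov process on cells. The usual argument for monotonicity therefore does not apply.

Let $\nu$ be the limiting distribution of $E_x$ in the initial state. For IC2 and IC3, $d\nu=T_0\,dE$. Call an initial state *centred* if $\nu$ is supported in $|E-s_0|\le\delta/2$.

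**Theorem 5.** *For every DOS and every $\delta$, in the kinetic limit:*

1. *$S_{\rm cgo}$ is strictly increasing in $\tau$ for IC2 and IC3.*
2. *$S_{\rm cgo}$ is non-decreasing for every centred state.*
3. *An entropy $H_{\rm Sh}[p_c]+\sum_cp_c\varphi_c$ is non-decreasing for all centred states in all cells if and only if it equals $S_{\rm cgo}$ up to a constant.*

*Proof.* Put $u_c=p_c/v_c$ and $T_c(E)=T(E-s_c)$. By Eq. (3), $\dot p_c=2\pi v_c\int T_ce^{-\Gamma\tau}d\nu\ge0$ for $c\ne c_0$. Normalization gives

$$\frac{dS_{\rm cgo}}{d\tau}=\sum_{c\ne c_0}\dot p_c\ln\frac{u_{c_0}}{u_c}.\tag{6}$$

Since $1/v_0\ge T_0/\rho$, Eq. (3) also gives

$$u_{c_0}\ge\int\frac{T_0}{\rho}\,d\nu,\qquad u_c\le\int\frac{T_c}{\rho}\,d\nu\quad(c\neq c_0).$$

The second inequality is strict whenever $\dot p_c>0$. It therefore suffices to show $\int(T_0-T_c)\rho^{-1}d\nu\ge0$. For centred states $T_0\ge T_c$ on the support of $\nu$, which proves part 2.

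For $d\nu=T_0\,dE$ only $s_c=s_0\pm\delta$ needs an argument. Take the plus sign, and let $N_0$ and $N_1$ be the total weights of the diagonals $s_0$ and $s_0+\delta$. Energies below $s_0$ contribute a non-negative amount. The energies $E=s_0+y\delta$ with $0<y<1$ contribute

$$\int_0^1\frac{(1-y)(1-2y)}{N_0(1-y)+N_1y}\,dy=\int_0^1\frac{1-2y}{N_0+N_1\,y/(1-y)}\,dy\ge0 .$$

The inequality follows by pairing $y$ with $1-y$, because the last denominator is increasing. The minus sign is symmetric. As $M\ge2$, some $\dot p_c$ is positive, and part 1 follows.

For part 3, take a product eigenstate of energy $E$. Then $p_c=r\,1_{c=c_0}+(1-r)q_c$, with $r=e^{-\Gamma(E)\tau}$ and $q_c=v_cT_c(E)/\rho(E)$. Write $\vartheta_c=\varphi_c-\ln v_c$. The derivative of the entropy with respect to $1-r$ at $r=0$ is

$$\sum_cq_c\Big[\ln\frac{T_0(E)}{T_c(E)}+\vartheta_c-\vartheta_{c_0}\Big],\tag{7}$$

and monotonicity requires it to be non-negative. At $E=s_0$ this says that no $\vartheta_{c_0}$ exceeds the weighted mean of $\vartheta$ on its diagonal. So $\vartheta$ is constant on each diagonal. At $E=s_0\pm\delta/2$ it says that the constant on a neighbouring diagonal is at least as large. So all these constants agree. The converse is part 2. ∎

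The condition in part 2 cannot be relaxed. For $\vartheta=0$ and $\delta/2<|E-s_0|<\delta$, expression (7) is negative whenever the neighbouring diagonal on that side exists. Thus even $S_{\rm cgo}$ overshoots for a quarter of the product eigenstates of an interior cell.

The other two "never" entries of Theorem 1 are versions of known inequalities [3, 4]. First, $S^\otimes_{\rm cgo}\ge S_{\rm cgo}$, with equality at $\tau=0$. Second, $P_\tau\le\mu_A\mu_B/v_0$, so Eq. (5) and subadditivity give

$$S_{\rm diag}-2\ln D\ge\int P_\tau\ln\frac{\mu_A\mu_B}{P_\tau}+o(1)\ge\ln v_0+o(1),$$

and $\ln v_0$ is the limiting initial value.

### 3.3 Fine windows

For small $\delta$ there are simple criteria for the other entropies. Here $\mu_A$ and $\mu_B$ are positive $C^1$ functions on $[0,L]$, and $w^X_\alpha=\delta\mu_X(E_\alpha)$. The initial cell contains a fixed point $(a_0,b_0)\in(0,L)^2$. Set $E_0=a_0+b_0$, $\rho_0=(\mu_A*\mu_B)(E_0)$, $\Gamma_0=2\pi\rho_0$ and $r=e^{-\Gamma_0\tau}$.

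The microcanonical density of the energy of $A$ is $q(a)=\mu_A(a)\mu_B(E_0-a)/\rho_0$, with mean $\bar a$. Define

$$\omega_X(\epsilon)=\int_0^\epsilon\mu_X,\qquad \mathsf s_X(\epsilon)=\min_\beta\Big[\beta\epsilon+\ln\int_0^L\mu_X(\epsilon')e^{-\beta\epsilon'}d\epsilon'\Big],$$

$$\ell_B(a)=\ln[\mu_A(a)\mu_B(E_0-a)],\quad\ell_G(a)=\ln[\omega_A(a)\omega_B(E_0-a)],\quad\ell_{\rm can}(a)=\mathsf s_A(a)+\mathsf s_B(E_0-a).$$

For any of these functions write $\Delta\ell=\int q\,\ell-\ell(a_0)$.

**Proposition 6.** *Consider IC3, take the kinetic limit, and then let $\delta\to0$.*

*(a) Fix $\tau$ and put $a_\tau=ra_0+(1-r)\bar a$. The changes of $S_B(\langle E\rangle)$, $S_G(\langle E\rangle)$ and $S_{\rm can}$ tend to $\ell(a_\tau)-\ell(a_0)$, with $\ell=\ell_B,\ell_G,\ell_{\rm can}$ respectively. The changes of $\langle S_B\rangle$ and $\langle S_G\rangle$ tend to $(1-r)\Delta\ell_B$ and $(1-r)\Delta\ell_G$.*

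*(b) At the time where $r=\delta^2$, the rates $(\Gamma_0r)^{-1}dS/d\tau$ have the following limits.*

| $S_{\rm cgo}$ | $S^\otimes_{\rm cgo}$ and $S_{\rm diag}$ | $S_{G,\rm cgo}$ | $S^\otimes_{G,\rm cgo}$ |
|---|---|---|---|
| $\frac13\ln4$ | $-\Delta\ell_B$ | $\frac13\ln4+\Delta\ell_G-\Delta\ell_B$ | $\Delta\ell_G-2\Delta\ell_B$ |

*Proof.* On the support of $T_0$ we have $\rho=\rho_0+O(\delta)$. For $\tau=O(\ln\delta^{-1})$, Eq. (4) therefore gives, with errors uniform in $(a,b)$,

$$P_\tau=(1+o(1))\big[rP_0+(1-r)P_\infty\big],\qquad \partial_\tau P_\tau=\Gamma_0r\big[(1+o(1))P_\infty-(1+o(1))P_0\big].\tag{8}$$

The marginal $P^A_\infty$ is bounded uniformly in $\delta$. It equals $q(1+O(\delta))$ except within $O(\delta)$ of the two ends of the support of $q$. The same holds for $B$ with $q(E_0-b)$. These end zones contribute $o(1)$ to all integrals below, since $z\ln z$ is bounded on bounded sets and $\ln\omega_X$ is integrable.

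The marginal $P_0^A$ concentrates at $a_0$. The mean local energies thus tend to $a_\tau$ and $E_0-a_\tau$. The local Boltzmann, volume and canonical entropies tend, up to additive constants, to $\ln\mu_X$, $\ln\omega_X$ and $\mathsf s_X$. This proves (a).

At $r=\delta^2$ we have $rP^X_0=O(\delta)$, and $a_0$ is interior to the support of $q$. Hence $P^X_\tau=(1+o(1))P^X_\infty$. The derivative of Eq. (5) is $\sum_X\int\partial_\tau P^X_\tau\ln(\mu_X/P^X_\tau)$. Insert Eq. (8) and use

$$\ln\frac{\mu_A(a)}{q(a)}+\ln\frac{\mu_B(E_0-a)}{q(a)}=2\ln\rho_0-\ell_B(a).$$

The resulting rate is $-\Delta\ell_B$. For $S^\otimes_{\rm cgo}$ the computation is the same with window averages.

For $S_{\rm cgo}$, the integral $\delta\int T_0T_c$ equals $Q=2/3$ on the initial diagonal and $Q=1/6$ on each neighbour. On these diagonals $u_c=(1+o(1))Q/(\delta\rho_0)$. This includes $c_0$, because $r/v_0=O(1)$. Each diagonal has weight $(1+o(1))\delta\rho_0$ and so receives the flux $(1+o(1))\Gamma_0rQ$. Equation (6) gives the rate $2\cdot\frac16\ln4$.

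Each volume version exceeds its surface version by $\langle S_G\rangle-\langle S_B\rangle$. By Eq. (8), this difference has rate $\Delta\ell_G-\Delta\ell_B$. ∎

Thus $S^\otimes_{\rm cgo}$ and $S_{\rm diag}$ decrease at late times whenever $\Delta\ell_B>0$, that is, whenever $\langle S_B\rangle$ grows. The proof also explains their near coincidence in Ref. [1]. At fixed $\tau$ the marginals are constant on windows up to a factor $1+o(1)$, apart from the end zones. So $S^\otimes_{\rm cgo}-S_{\rm diag}\to0$ as $\delta\to0$.

### 3.4 Class A: two normal systems

A single pair of DOS makes nine entropies decrease. Take

$$L=E_0=1,\qquad\mu_A=1,\qquad\mu_B(b)=e^{4b}.$$

Both systems are normal for every $\delta$. Here $q(a)\propto e^{-4a}$ and $\bar a=\frac14-(e^4-1)^{-1}$. All inequalities below are strict, so by Proposition 6 they hold for all sufficiently small $\delta>0$.

**Surface entropies.** We have $\ell_B=4(1-a)$. For any $a_0<\bar a$, both $S_B(\langle E\rangle)$ and $\langle S_B\rangle$ fall below their initial values.

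**Volume entropies.** Up to a constant, $\ell_G=\ln a+\ln(e^{4(1-a)}-1)$. It is strictly concave, and its maximizer solves $1-4a=e^{-4(1-a)}$. This point is not $\bar a$, because

$$1-4\bar a=\frac4{e^4-1}>e^{-3}>e^{-4(1-\bar a)}.$$

If $a_0$ is the maximizer, $S_G(\langle E\rangle)$ and $\langle S_G\rangle$ fall below their initial values.

**Canonical entropy.** The canonical inverse temperatures $\beta_X=\mathsf s_X'$ are strictly decreasing. They satisfy $\beta_A(1-a)=-\beta_A(a)$ and $\beta_B(b)=4+\beta_A(b)$. Hence $\ell'_{\rm can}=2\beta_A-4$, and $\ell_{\rm can}$ has its unique maximum where $\beta_A=2$. On the other hand $\beta_A(\bar a)=4$. Starting at the maximum, $S_{\rm can}$ falls below its initial value. The two canonical inverse temperatures start equal at $2$ and end at $4$ and $0$.

These three examples exploit the fact that the mean energy of a finite system need not maximize its entropy, which is familiar at equilibrium [15].

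**Local, diagonal and volume observational entropies.** Take $a_0=1/2$. Then $\Delta\ell_B=2-4\bar a>0$. Up to a constant, $\ell_G-\ell_B=\ln a+\ln(1-e^{-4(1-a)})$. Jensen's inequality and $\bar a<1/4$ give

$$\Delta\ell_G-\Delta\ell_B\le-\ln2-\ln(1-e^{-2})<-0.54,$$

whereas $\frac13\ln4<0.47$. So $S^\otimes_{\rm cgo}$, $S_{\rm diag}$, $S_{G,\rm cgo}$ and $S^\otimes_{G,\rm cgo}$ all have negative rates in Proposition 6(b).

**Entanglement entropy.** We now use $M=4$ windows, a large number $K$, and

$$w^A=(K,K^2,K^3,K^4),\qquad w^B=(K^2,K^4,K^6,K^8),\qquad c_0=(4,2).\tag{9}$$

Half of the initial weight has $s_0<E<s_0+\delta$. These energies meet the cells $(4,2)$, $(3,3)$, $(2,4)$, $(4,3)$, $(3,4)$, whose weights are $K^8$, $K^9$, $K^{10}$, $K^{10}$, $K^{11}$. For each such $E$, the share of $(3,4)$ in $\rho(E)$ tends to one as $K\to\infty$. By Eq. (4) and dominated convergence, for large $K$ and then large $\tau$,

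$$p_{(3,4)}\ge\tfrac13,\qquad\text{so}\qquad\sum_\alpha\alpha\,p_\alpha\le4-\tfrac13 .\tag{10}$$

Initially the state is Haar random on two spaces of equal dimension $W=\lceil DK^4\rceil$. Such a state has $H_{\rm vN}[\rho_A]\ge\ln W-2$ with probability tending to one [16]. At time $\tau$,

$$H_{\rm vN}[\rho_A]\le H_{\rm Sh}[p_\alpha]+\sum_\alpha p_\alpha\ln W^A_\alpha\le\ln4+\ln W-\tfrac13\ln K+o(1).$$

Thus $S_{\rm ent}$ falls by at least $\frac23\ln K-O(1)$. This is the descending branch of a Page curve, as found for a different model in Ref. [17].

### 3.5 Class C: a normal and a negative heat capacity system

In Eq. (9), replace $w^B$ by $(K^8,K^4,K^6,K^8)$, whose logarithm is convex. None of the five cells above changes, so Eq. (10) still holds. Now

$$\ln\Omega^A_\alpha=\ln D+\alpha\ln K+O(1),\qquad\ln\Omega^B_\beta=\ln D+8\ln K+O(1),$$

uniformly in large $K$. The Shannon terms are at most $\ln16$. Hence $S_{G,\rm cgo}$ and $S^\otimes_{G,\rm cgo}$ fall by at least $\frac13\ln K-O(1)$. This completes the proof of Theorem 1. ∎

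## 4 Summary

The results have limits. They concern a Gaussian interaction whose variance depends only on total energy. Theorem 1 is a weak coupling statement and is not meant to reproduce the curves of Ref. [1], which were computed at a fixed coupling. Theorem 2 and Corollary 3 hold at every coupling, but we proved them only for complex $V$. We have not computed the $O(1)$ part of $S_{\rm ent}$. Nor have we decided whether the volume observational entropies can fall below their initial value in classes A and B.

On the other hand, the DOS and the window size are arbitrary in the positive results. All statements hold for a typical single Hamiltonian and a single pure state. Our findings are:

1. Of the eleven entropies, only $S_{\rm cgo}$ is monotone for all DOS. The other ten already fail for normal systems.
2. Canonical entropy and both volume observational entropies showed no violation in Ref. [1], yet each can fall below its initial value. So can entanglement entropy.
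3. Diagonal and local observational entropy stay above their initial value. For fine windows they overshoot whenever the averaged Boltzmann entropy grows.
4. Among all entropies of the form Shannon term plus a macrostate average, monotonicity for centred states singles out $S_{\rm cgo}$.
5. Within one macrostate, entanglement and diagonal entropy depend on the microstate at order $\ln D$.

## Appendix: Proofs for the dynamics

### A.1 Concentration and binning

We use two standard estimates for Gaussian matrices.

*Poincaré inequality.* If $F(V)$ is $\mathcal L$-Lipschitz in Hilbert–Schmidt norm, then $\operatorname{Var}F\le C\lambda^2\mathcal L^2/D^2$. By Duhamel's formula, $\psi(t)$ is $t$-Lipschitz. Put $\kappa=C\lambda^2t^2/D^2$. For unit vectors $e$ and projectors $\Pi$,

$$\operatorname{Var}\langle e,\psi(t)\rangle\le\kappa,\qquad\operatorname{Var}\|\Pi\psi(t)\|\le\kappa,\qquad\operatorname{Var}\|\Pi\psi(t)\|^2\le4\kappa\,\mathbb E\|\Pi\psi(t)\|^2.\tag{11}$$

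The last bound uses the gradient form of the inequality.

*Norm bound* [18]. Let $Y$ have size at most $n$ and independent centred Gaussian entries, up to Hermitian symmetry. If the variances are at most $\sigma_*^2$, with row and column sums at most $\sigma^2$, then $\mathbb E\|Y\|^2\le C(\sigma^2+\sigma_*^2\ln n)$. In particular $\mathbb E\|V\|^2\le C\lambda^2$.

The law of $H$ is invariant under conjugation by diagonal sign matrices. So for a projector $\Pi$ that is diagonal in the basis $x$,

$$\mathbb E\|\Pi\psi(t)\|^2=\sum_x|\psi_0(x)|^2\;\mathbb E\|\Pi e^{-itH}x\|^2.\tag{12}$$

For a Haar vector in dimension $W$, the expectation value of an observable $O$ has variance at most $\operatorname{tr}O^2/W^2$. Apply this once for IC3 and twice for IC2. In both cases the right side of Eq. (12) equals its average over the cell, up to $o(1)$. By Eq. (11), IC2 and IC3 give the same $p_c(t)$ up to $o(1)$.

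*Binning.* Obtain $V$ by deleting entries from a GUE or GOE matrix $Z$ with off-diagonal variance $\lambda^2/D^2$. Let $k(x)$ be the bin of $x$. Define $H'=H_0'+V'$, where $H_0'=hk(x)$ is diagonal and $V'$ keeps exactly those entries of $Z$ with $h|k(x)-k(y)|\le\delta_V$.

Then $V-V'$ is supported where $x=y$ or $\big||E_x-E_y|-\delta_V\big|\le h$. By Eq. (1) it has at most $CD^2h$ entries per row. The norm bound and Duhamel's formula give

$$\mathbb E\|e^{-itH}-e^{-itH'}\|^2\le Ct^2(h^2+\lambda^2h).\tag{13}$$

The law of $H'$ is invariant under independent rotations within the bins, unitary for complex $V$ and orthogonal for real $V$. Equation (11) also holds for $\psi'=e^{-itH'}\psi_0$.

### A.2 Proof of Theorem 2

By invariance, $\mathbb Ee^{-itH'}$ is a scalar $g_k$ on bin $k$, with $|g_k|\le1$. Let the bin have dimension $n_k$. Choose a unit vector $e_k$ in it such that the component of $\psi_0$ in the bin is a multiple of $e_k$.

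Write the component of $\psi'$ as $z_ke_k+R_k\theta_k$, where $R_k\ge0$ and $\theta_k\perp e_k$ is a unit vector in the bin. Rotations that fix all $e_k$ preserve the law of $\psi'$. Hence the $\theta_k$ can be taken uniform, mutually independent, and independent of all $z_k$ and $R_k$. Moreover $\sum_k(\mathbb Ez_k)e_k=g\psi_0$.

Set $f_k=\mathbb ER_k^2/(n_k-1)$, or $f_k=0$ if $n_k=1$. This is the variance of a component of $\psi'$ orthogonal to $e_k$, so $f_k\le\kappa$.

Take fresh independent variables $\zeta_k$ and $\chi_k$. Here $\zeta_k$ is standard complex Gaussian, and $\chi_k$ is the norm of a standard Gaussian vector in $\mathbb C^{n_k-1}$. Then $\xi=\sum_k(\zeta_ke_k+\chi_k\theta_k)$ is a standard Gaussian vector.

The non-negative variables $R_k$ and $\tilde R_k=\sqrt{f_k}\chi_k$ have equal second moments, and both have variance at most $\kappa$. Therefore

$$(\mathbb ER_k-\mathbb E\tilde R_k)^2\le|(\mathbb ER_k)^2-(\mathbb E\tilde R_k)^2|\le\kappa,$$

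and $\mathbb E(R_k-\tilde R_k)^2\le3\kappa$. Also $\mathbb E|z_k-\mathbb Ez_k-\sqrt{f_k}\zeta_k|^2\le2\kappa$. There are at most $C/h$ bins, so

$$\mathbb E\|\psi'-g\psi_0-\sqrt f\xi\|^2\le C\kappa/h\le C\lambda^2t^2h .$$

Together with Eq. (13) this proves Eq. (2). ∎

### A.3 Proof of Corollary 3

Both entropies are at most $2\ln D+O(1)$, and $S_{\rm diag}\ge S_{\rm ent}$. For IC3 and given $V$, $\psi(t)$ is Haar random in a subspace of dimension of order $D^2$. The second moment formula for Haar vectors gives $\mathbb E\operatorname{tr}\rho_A^2=O(1/D)$. The claim follows from $H_{\rm vN}\ge-\ln\operatorname{tr}\rho_A^2$.

For IC1 and IC2, apply Theorem 2 with $h=1/\ln D$. By the Fannes–Audenaert inequality [19], an $o(1)$ change of the state changes either entropy by $o(\ln D)$. Regard vectors as matrices with indices $(j,m)$. The norm bound shows that $\Xi=\sqrt f\xi$ has operator norm $O(D^{-1/2})$ in probability. The matrix $\phi=g\psi_0$ has squared Hilbert–Schmidt norm $r+o(1)$.

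For IC1, $\phi$ has rank one. For IC2, replace $g$ by a function that is constant on squares of side $h^2$ in the $(a,b)$ plane. This alters $g$ on a fraction $O(h)$ of the cell. It changes $\phi$ by $o(1)$ and makes its rank at most $R=O(h^{-2})$.

By Weyl's inequalities, the $R$ largest squared singular values of $\phi+\Xi$ sum to $r+o(1)$. The remaining $O(D)$ of them are each $O(1/D)$ and sum to $1-r+o(1)$. So $H_{\rm vN}[\rho_A]=(1-r)\ln D+o(\ln D)$.

For IC1, one level of each system has probability at least $r-o(1)$. This gives the matching upper bound on $S_{\rm diag}$. For IC2, the squared row norms of both $\phi$ and $\Xi$ have squares summing to $O(1/D)$, and likewise for the columns. This gives $S_{\rm diag}=2\ln D+o(\ln D)$. ∎

### A.4 The golden rule

**Lemma 7.** *In the kinetic limit, $|\mathbb E\langle x|e^{-itH}|x\rangle|^2=e^{-\Gamma(E_x)\tau}+o(1)$ uniformly in $x$.*

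*Proof.* Fix $w$ with $\operatorname{Im}w>0$; constants may depend on $w$. Put

$$z=E_x+\lambda^2w,\quad\eta=\operatorname{Im}z,\quad G=(H-z)^{-1},\quad m_y=\mathbb EG_{yy},\quad s=\frac{\lambda^2}{D^2},\quad\varepsilon=\lambda\ln\frac1\lambda .$$

Define $\sigma(E)=s\sum_{y:|E_y-E|\le\delta_V}m_y$, which has $\operatorname{Im}\sigma\ge0$. Gaussian integration by parts in $(H-z)G=1$ gives

$$\big(E_y-z-\sigma(E_y)\big)m_y=1+d_y.\tag{14}$$

The error $d_y$ has two parts. One is the covariance of $G_{yy}$ with $s\sum_{y'}G_{y'y'}$, summed over the band. These two functions have Lipschitz constants $\eta^{-2}$ and $CsD\eta^{-2}$. The other part comes from the missing diagonal of $V$ and, for real $V$, from $s\sum_{y'}\mathbb EG_{y'y}^2$. It is at most $Cs\eta^{-2}$. Since $\lambda^2D\to\infty$,

$$|d_y|\le C(s^2D\eta^{-4}+s\eta^{-2})=O(\lambda^2).$$

By Eq. (1), for bounded $\zeta$ with $\operatorname{Im}\zeta\ge\eta$,

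$$D^{-2}\sum_y|E_y-\zeta|^{-1}\le C\ln(1/\lambda).\tag{15}$$

From $G=(H_0-z)^{-1}(1-VG)$ we obtain the trace norm bound

$$\sum_y|G_{yy}|\le\|G\|_1\le\|(H_0-z)^{-1}\|_1(1+\|V\|/\eta).$$

Hence $|\sigma(E)|\le C\varepsilon$ for all $E$. By Eq. (14), $|m_y|\le C$ whenever $|E_y-E_x|\ge\delta_V/2$.

Now set $\zeta=z+\sigma(E_x)$. We claim that for all $y$

$$|\sigma(E_y)-\sigma(E_x)|\le C\varepsilon|E_y-\zeta|.\tag{16}$$

For $|E_y-E_x|\ge\delta_V/2$ this follows from $|\sigma|\le C\varepsilon$. Otherwise the two sums differ by at most $CD^2(|E_y-E_x|+1/D)$ terms. Each of them lies at distance at least $\delta_V/2$ from $E_x$ and is therefore bounded. The left side of Eq. (16) is then at most $C\lambda^2(|E_y-\zeta|+\varepsilon)$. The claim follows because $\lambda^2\le C|E_y-\zeta|$ and $\lambda^2\le\varepsilon$.

Equations (14) and (16) give $m_y=(1+O(\varepsilon))/(E_y-\zeta)$. Summing with Eqs. (1) and (15),

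$$\frac{\sigma(E_x)}{\lambda^2}=\int_{-\delta_V}^{\delta_V}\frac{\rho(E_x+u)\,du}{E_x+u-\zeta}+O\Big(\varepsilon\ln\frac1\lambda+\frac1{D\eta}\Big)=\Lambda(E_x)+i\pi\rho(E_x)+o(1).$$

Here $\Lambda(E)=\int_{-\delta_V}^{\delta_V}[\rho(E+u)-\rho(E)]\,du/u$ is real and bounded. The last step uses that $\rho$ is Lipschitz and that $|\zeta-E_x|\le C\varepsilon$.

Consequently $\lambda^2m_x=-(w+\Lambda+i\pi\rho)^{-1}+o(1)$, uniformly in $x$. The left side is the Stieltjes transform of the mean spectral measure of $(H-E_x)/\lambda^2$ in the state $x$. The right side is that of a Cauchy law of half-width $\pi\rho(E_x)$, or of a point mass if $\rho=0$. Along any sequence of $x$ for which $\Lambda$ and $\rho$ converge, the measures converge weakly, and so do their characteristic functions. The limit has modulus $e^{-\pi\rho\tau}$. Every sequence of $x$ has such a subsequence, which gives uniformity. ∎

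### A.5 Proof of Proposition 4

Let $p_o$ be the probability of $o=(j,\beta)$, meaning level $j$ of $A$ and window $\beta$ of $B$. There are $O(D)$ such outcomes. By Eq. (11) and the Cauchy–Schwarz inequality,

$$\sum_o\mathbb E|p_o-\mathbb Ep_o|\le C\sqrt{\kappa D}=C\tau/\sqrt{\lambda^2D}\to0.\tag{17}$$

By Eq. (12) it suffices to treat a basis state $x_0$, of energy $E$. We show, uniformly in $x_0$, that

$$\sum_o\Big|\mathbb Ep_o-e^{-\Gamma(E)\tau}1_{x_0\in o}-(1-e^{-\Gamma(E)\tau})q_E(o)\Big|\to0,\qquad q_E(j,\beta)=\frac{\mu_B(E-a_j)1_{E-a_j\in I_\beta}}{D\rho(E)}.\tag{18}$$

Choose $h$ with $Dh\to\infty$ and $h/\lambda^2\to0$. By Eq. (13), the distributions $\mathbb E|\psi_x(t)|^2$ and $\mathbb E|\psi'_x|^2$ differ by $o(1)$ in $\ell^1$. By Lemma 7 and Eq. (11), their mass at $x_0$ is $e^{-\Gamma(E)\tau}+o(1)$. By invariance, the remaining mass of $\mathbb E|\psi_x'|^2$ is uniform within each bin.

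Conservation of $H$ gives

$$\|(H_0-E)\psi(t)\|\le\|(H-E)x_0\|+\|V\|\le2\|V\|.$$

So all but $o(1)$ of the remaining mass lies in bins within $2\sqrt\lambda$ of $E$.

Fix $\rho_*>0$. If $\rho(E)\le\rho_*$, the remaining mass and the last term in Eq. (18) both have total size $O(\rho_*\tau)+o(1)$.

If $\rho(E)>\rho_*$, each of these bins has $D^2h\rho(E)(1+o(1))$ states. By Eq. (1), the number of them with outcome $o$ is $D^2h\rho(E)q_E(o)+O(1)$. The exceptions are the $O(D\sqrt\lambda)$ levels $j$ for which $E-a_j$ is within $3\sqrt\lambda$ of a window edge, and for these the number is $O(Dh)$. The uniform distribution on the bin thus induces $q_E$, up to $o(1)$ in $\ell^1$. Letting $\rho_*\to0$ proves Eq. (18).

Summing Eq. (18) over $a_j\in I_\alpha$ gives Eq. (3). For IC2 and IC3 we may average $x_0$ over the cell, by Appendix A.1. The resulting Riemann sums converge to the cell masses of Eq. (4).

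Finally, consider IC3 and condition on $V$. Then $p^A_j$ has mean $O(1/D)$ and variance $O(D^{-3})$ over $\psi_0$. Combining this with Eqs. (17) and (18), averaged over the cell, gives

$$\frac1D\sum_j\mathbb E\Big|Dp^A_j-\frac{P^A_\tau(a_j)}{\mu_A(a_j)}\Big|\to0,\qquad\mathbb E(Dp_j^A)^2\le C .$$

The second bound provides uniform integrability of $(Dp^A_j)\ln(Dp^A_j)$. Hence

$$H_{\rm Sh}[p^A_j]=\ln D-\frac1D\sum_j(Dp^A_j)\ln(Dp^A_j)=\ln D+\int P^A_\tau\ln\frac{\mu_A}{P^A_\tau}+o(1).$$

The same argument applies to $B$, which proves Eq. (5). ∎
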